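\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ga}{\mathfrak a}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{Necessity of $p$-ellipticity and exact $L^p$ ranges for divergence-form operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
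\maketitle

\begin{abstract}
The $p$-ellipticity condition of Carbonaro and Dragi\v cevi\'c is sufficient for many $L^p$ estimates for complex divergence-form operators. We prove that, once real scalar weights are allowed, it is also necessary, in each fixed dimension. Our results are:
{\it (i)} for any set of elliptic matrices and $n\ge3$, the exact exponent of integrability of weak solutions and of boundedness of the semigroup;
{\it (ii)} a converse of De Giorgi's theorem, which fails already for a mixture of two isotropic materials with arbitrarily small phase difference;
{\it (iii)} for any coefficient field and $n\ge2$, the equivalence of weak $p$-ellipticity with $L^p$-contractivity, and even with $L^p$-boundedness, of all its weighted evolutions.
In particular, the exponents of Dindo\v s--Pipher and Egert are optimal for every $p$ and $n\ge 3$.
\end{abstract}

\section{Introduction and statement of the main results}

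Call $A\in\C^{n,n}$ {\it elliptic} if $\Re\sk{A\xi}{\xi}>0$ for $\xi\in\C^n\setminus\{0\}$. Let $\cA(\R^n)$ consist of the bounded measurable matrix functions on $\R^n$ that are uniformly elliptic. For $A\in\cA(\R^n)$ we write $L_A=-\div(A\nabla)$ and $P^A_t=\exp(-tL_A)$. For $1<p<\infty$ put $q=p/(p-1)$ and $\hat p=1-2/p$. Following Carbonaro and Dragi\v cevi\'c \cite{CD}, set
$$
\cI_p\xi=\xi+\hat p\,\bar\xi,\qquad
\Delta_p(A)=\operatorname*{ess\,inf}_{x}\ \min_{|\xi|=1}\Re\sk{A(x)\xi}{\cI_p\xi}.
$$
One says that $A$ is {\it $p$-elliptic} if $\Delta_p(A)>0$, and {\it weakly $p$-elliptic} if $\Delta_p(A)\ge0$. The weak condition goes back to Cialdea and Maz'ya \cite{CM}. We shall use three known consequences.

\setcounter{thm}{-1}
\begin{thm}\label{t:known}
Let $A\in\cA(\R^n)$.
\begin{itemize}
\item[(a)] {\rm\cite[Theorem 1.3]{CD}} If $\Delta_p(A)\ge0$, then $(P_t^A)_{t>0}$ is contractive on $L^p$.
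\item[(b)] {\rm\cite[Theorem 1.1]{DP}} If $n\ge3$, $p\ge2$ and $\Delta_p(A)>0$, then weak solutions of $L_Au=0$ lie in $L^r_{\rm loc}$ for $2\le r<np/(n-2)$.
\item[(c)] {\rm\cite{E}, see also \cite{tE}} For $A$ and $r$ as in (b), $(P_t^A)_{t>0}$ is bounded on $L^r$.
\end{itemize}
\end{thm}

These are sufficient conditions. For a single operator none of them is necessary: a constant matrix produces smooth solutions and a Gaussian heat kernel, whatever the sign of $\Delta_p$. The sharpness result for the bilinear embedding in \cite[Proposition 1.2]{CD} lets the dimension tend to infinity. So one may wonder whether $p$-ellipticity governs the $L^p$ theory in a given dimension, or only the method of testing the equation with $|u|^{p-2}u$.

\subsection{New findings (summary)}

By a {\it weight} we mean a real measurable function bounded above and below by positive constants. Multiplying $A$ by a weight does not change the sign of $\Delta_p(A)$. We show that this trivial invariance is all that is needed for a converse: an estimate which survives every weight forces the corresponding algebraic condition.

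For elliptic equations and their semigroups this is Theorem~\ref{t:ell}. It computes the critical exponent for an arbitrary set of matrices. For time-dependent weights it is Theorem~\ref{t:par}, where the dimension disappears from the answer and boundedness becomes equivalent to contractivity.

\subsection{The invariant}

Let $\cK$ be any nonempty set of elliptic $n\times n$ matrices. Denote by $\cA(\cK)$ the set of $A\in\cA(\R^n)$ whose values are positive multiples of elements of $\cK$. Define $\mu_*(\cK)$ as the largest $\mu\in[0,1]$ for which there is a $\vartheta\in\R$ with
\begin{equation}\label{eq:mu}
\Re\big(e^{i\vartheta}\sk{A\xi}{\xi}\big)\ge\mu\,|\sk{A\xi}{\bar\xi}|
\qquad\forall A\in\cK,\ \xi\in\C^n.
\end{equation}
The maximum exists by compactness of the circle. Condition \eqref{eq:mu} says that $e^{i\vartheta}\cK$ is weakly $p$-elliptic for $|\hat p|\le\mu$. The rotation has to appear, because it does not affect the solutions of $L_Au=0$. By \cite[Section 1.2]{CD}, $\mu_*(\cK)=1$ precisely when some $e^{i\vartheta}\cK$ consists of real matrices.

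\subsection{Regularity and semigroup estimates}

\begin{thm}\label{t:ell}
Let $n\ge3$, let $\cK$ be as above, and put
$$
r_*=\frac{n}{n-2}\cdot\frac{2}{1-\mu_*(\cK)}\in\Big[\frac{2n}{n-2},\infty\Big].
$$
\begin{itemize}
\item[(i)] If $2\le r<r_*$, then for every $A\in\cA(\cK)$ all weak solutions of $L_Au=0$ lie in $L^r_{\rm loc}$, and $(P^A_t)_{t>0}$ is bounded on $L^r(\R^n)$.
\item[(ii)] If $r_*<r<\infty$, then there are $A\in\cA(\cK)$, taking finitely many values, and a weak solution $u\in H^1_{\rm loc}(\R^n)$ of $L_Au=0$ with $u\notin L^r_{\rm loc}$. For this $A$ the semigroup is not bounded on $L^r(\R^n)$.
\end{itemize}
\end{thm}

Part (i) follows quickly from Theorem~\ref{t:known}. The new part is (ii). By duality, the range of $r\in(1,\infty)$ in which all the semigroups are bounded is, up to its endpoints,
$$
\Big|1-\frac2r\Big|<\frac2n+\Big(1-\frac2n\Big)\mu_*(\cK).
$$
Together with De Giorgi's theorem, Theorem~\ref{t:ell} gives the following.

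\begin{cor}\label{c:DG}
Let $n\ge3$. Weak solutions are locally bounded for all $A\in\cA(\cK)$ if and only if $e^{i\vartheta}\cK$ is real for some $\vartheta$. In particular, if a constant elliptic matrix $A$ is not a complex multiple of a real one, then $\div(bA\nabla u)=0$ has a locally unbounded weak solution for some weight $b$.
\end{cor}

For $0<\beta<\pi/2$ and $\cK=\{e^{i\beta}I,e^{-i\beta}I\}$ one has $\mu_*=\cos\beta$. Its elements are $p$-elliptic when $\cos\beta>|\hat p|$. Letting $\cos\beta\downarrow\hat p$ shows that {\it the exponent $np/(n-2)$ in Theorem~\ref{t:known} (b), (c) cannot be increased, for any $p\ge2$ and $n\ge3$}, even for scalar coefficients. In fact two values of the coefficient are enough.

\begin{thm}\label{t:two}
Let $n\ge3$, $0<\beta<\pi/2$ and
$$
\frac{n}{(n-2)\sin^2(\beta/2)}<r<\infty.
$$
For every sufficiently large $R$ there is a measurable $\sigma:\R^n\to\{e^{-i\beta},Re^{i\beta}\}$ such that $A=\sigma I$ has a weak solution outside $L^r_{\rm loc}$ and a semigroup that is not bounded on $L^r$.
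\end{thm}

\noindent{\bf Comments.}
Unbounded solutions of complex scalar equations were found by Maz'ya, Nazarov and Plamenevskii \cite{MNP} for $n\ge5$ and by Frehse \cite{F} for $n\ge3$. Auscher, Coulhon and Tchamitchian \cite{ACT} deduced from \cite{MNP} that Gaussian bounds can fail. Using Frehse's example, Hofmann, Mayboroda and McIntosh \cite{HMM} proved that $2n/(n-2)$ is the optimal semigroup exponent for the set of {\it all} elliptic matrices. This is one instance of Theorem~\ref{t:ell}, with $\mu_*=0$. These examples use particular matrices, far from real ones. We know of no earlier proof of optimality for $0<\mu_*<1$. For lower bounds on the exponent in terms of the distance from $A$ to the identity, see \cite{BE}. Sharp integrability of the gradient is a different problem, connected with the recent solution of Iwaniec's conjecture \cite{Ag}.

Auscher \cite{A96} showed that De Giorgi--Nash estimates persist under complex perturbations which are small in terms of the ellipticity constants. Hence a large contrast is unavoidable in Theorem~\ref{t:two} when $\beta$ is small. The theorem shows that smallness of the imaginary part relative to the real part is never enough.

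The bilinear embedding for the pair $(A,A^*)$ implies boundedness of the semigroup \cite[Section 1.6]{CD}. So for $A$ as in Theorem~\ref{t:ell} (ii) it fails on $L^r\times L^{r/(r-1)}$ with any constant.

\subsection{Contractivity and boundedness}

If $A=A(t,x)$ is bounded, measurable and uniformly elliptic, let $\Gamma_A(t,s)$, $t\ge s$, be the propagator on $L^2(\R^n)$ of $\partial_tu=\div(A\nabla u)$.

\begin{thm}\label{t:par}
Let $n\ge2$, $1<p<\infty$ and $A\in\cA(\R^n)$. The following statements are equivalent:
\begin{itemize}
\item[(a)] $\Delta_p(A)\ge0$;
\item[(b)] for every weight $b(x)$, the semigroup $(P_t^{bA})_{t>0}$ is contractive on $L^p$;
\item[(c)] for every weight $b(t,x)$, the operators $\Gamma_{bA}(t,s)$ are contractive on $L^p$;
\item[(d)] for every weight $b(t,x)$, one has $\sup_{t\ge s}\|\Gamma_{bA}(t,s)\|_{L^p\to L^p}<\infty$.
\end{itemize}
\end{thm}

\noindent{\bf Comments.}
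The main implication is (d) $\Rightarrow$ (a). The bound in (d) may depend on $b$ in any way. For example, $\partial_tu=e^{i\phi}\div(b\nabla u)$ is $L^p$-bounded for all weights $b(t,x)$ if and only if $\cos\phi\ge|\hat p|$. This holds already in the plane, where all autonomous semigroups have Gaussian bounds \cite{AMT}. The closest earlier result is due to Mooney \cite{Mo}, who for each $p>2$ and $n\ge2$ constructed a complex coefficient $A(t,x)$ producing blow-up in $L^p$. Theorem~\ref{t:par} identifies exactly the matrices that can do this.

We do not decide the endpoint $r=r_*$ in Theorem~\ref{t:ell}. Nor do we characterize contractivity of one semigroup without weights. That property is weaker than (a), see \cite{CM,CD}.

\subsection{Organization of the paper}

Section~\ref{s:prel} collects preliminaries, and Section~\ref{s:out} describes the method. Section~\ref{s:net} turns the failure of $p$-ellipticity into a finite algebraic identity. Theorems~\ref{t:ell} and \ref{t:two} are proved in Section~\ref{s:ell}, and Theorem~\ref{t:par} in Section~\ref{s:par}.

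\section{More notation and preliminaries}\label{s:prel}

Scalar products are linear in the first variable. We write $Q=(-1/2,1/2)^n$, and $f_E$ for the mean of $f$ over $E$. Replacing $\xi$ by $e^{it}\xi$ shows that, for any matrix $A$,
\begin{equation}\label{eq:phase}
\min_{t\in\R}\Re\sk{Ae^{it}\xi}{\cI_p(e^{it}\xi)}=\Re\sk{A\xi}{\xi}-|\hat p|\,|\sk{A\xi}{\bar\xi}|.
\end{equation}
Moreover, $\Delta_p(A)\ge0$ if and only if $\Delta_q(A^*)\ge0$ \cite[Section 5.3]{CD}. In particular, $\mu_*$ is unchanged on passing to adjoints. Put $J_pz=|z|^{p-2}z$, applied coordinatewise to vectors. For $w\in\C$ and real $\tau\to0$,
\begin{align}
J_p(1+\tau w)&=1+\tfrac p2\,\tau\,\cI_pw+O(\tau^2),\label{eq:J}\\
|1+\tau w|^p&=1+p\tau\Re w+\tfrac{p^2}4\,\tau^2\Re\big(w\,\overline{\cI_pw}\big)+O(\tau^3).\label{eq:F}
\end{align}

\subsection{Off-diagonal estimates}\label{s:off}

A family $(T_t)_{t>0}$ satisfies {\it $L^2$--$L^r$ off-diagonal estimates} if
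$$
\|\one_FT_t\one_E\|_{L^2\to L^r}\le Ct^{-\frac n2(\frac12-\frac1r)}e^{-c\operatorname{dist}(E,F)^2/t}
$$
for all closed sets $E,F$. We use the following facts from \cite[Chapters 2 and 3]{A07}. The families $P_t^A$ and $\sqrt t\,P_t^A\div$ satisfy these estimates with $r=2$. Composing an $L^2$--$L^2$ family with an $L^2$--$L^r$ family gives an $L^2$--$L^r$ family. Such a family is bounded on $L^r$. Conversely, if $(P_t^A)_{t>0}$ is bounded on $L^r$, it satisfies $L^2$--$L^s$ estimates for $2<s<r$.

\subsection{Self-similar solutions}\label{s:self}

Let $n\ge3$, $m=n-2$ and $\Theta>1$. Consider the compact manifold $\M=(\R^n\setminus\{0\})/\Theta^{\Z}$. Functions on $\M$ are functions on $\R^n\setminus\{0\}$ invariant under $x\mapsto\Theta x$. Fix a smooth $d>0$ on $\R^n\setminus\{0\}$ with $d(\Theta x)=\Theta d(x)$. For an invariant $A\in\cA(\R^n)$ and $a\in\C$ define
$$
\ga_a(f,g)=\int\sk{A\nabla(d^af)}{\nabla(d^{-m-\bar a}g)}\,dx,\qquad f,g\in H^1(\M).
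$$
The integral is over a fundamental domain and does not depend on its choice.

This form is a polynomial in $a$, and is the sum of a coercive form and a compact one. So it defines a holomorphic family of Fredholm operators of index zero. If $\Re a=-m/2$, then $\ga_a(f,f)=0$ forces $d^af$ to be constant, hence zero. By the analytic Fredholm theorem, the operator is therefore invertible outside a discrete set, whose points we call the {\it exponents} of $A$. The same holds with $H^1_0(U)$ in place of $H^1(\M)$, for any open $U\subset\M$.

\begin{lem}\label{l:sing}
If $A$ has an exponent with $-m/2<\Re a<-n/r$, then $L_Au=0$ has a weak solution $u\in H^1_{\rm loc}(\R^n)\setminus L^r_{\rm loc}$, and $(P_t^A)_{t>0}$ is not bounded on $L^r$.
\end{lem}

\begin{proof}
Take $f\ne0$ with $\ga_a(f,\cdot)=0$ and put $u=d^af$. Periodizing test functions shows that $L_Au=0$ away from the origin. Since $u(\Theta x)=\Theta^au(x)$ and $\Re a>-m/2$, the energy of $u$ near the origin is finite. A point has zero capacity, so $u$ is a weak solution in $\R^n$. By homogeneity, $u\notin L^s$ near $0$ for some $2<s<r$.

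Suppose that the semigroup is bounded on $L^r$. Let $v=\chi u$, with $\chi\in C_c^\infty$ equal to $1$ on the unit ball. Then $L_Av=\div F+g$, where $F,g\in L^2$ vanish on that ball, and
$$
v=P_1^Av+\int_0^1P_t^A(\div F+g)\,dt.
$$
By Section~\ref{s:off}, both $P_t^A$ and $\sqrt t\,P_t^A\div$ satisfy $L^2$--$L^s$ off-diagonal estimates. Hence $v\in L^s(B(0,1/2))$, a contradiction.
\end{proof}

\section{Outline of the proofs}\label{s:out}

A weight of high contrast can imitate both a perfect conductor and an insulator. It therefore allows us to cut pieces out of a material and wire them together. This idea is familiar in homogenization, notably from Camar-Eddine and Seppecher \cite{CS} and Milton and Seppecher \cite{MS}. The difficulty is that we need one weight of {\it finite} contrast. In both proofs we build an ideal self-similar system with an isolated eigenvalue, and show that the eigenvalue survives at finite contrast.

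For Theorem~\ref{t:ell} the system is an infinite ladder of conductors accumulating at the origin. Give its $l$th node the potential $\rho^l$. At the critical value of $|\rho|$, Kirchhoff's law turns out to be the vanishing of the same expression that arises on testing the equation with $J_pu$. This is why no exponent is lost. Detecting singular solutions by eigenvalues of an operator pencil is classical, cf.\ \cite{MNP}.

For Theorem~\ref{t:par} we start from an arbitrarily small failure of contractivity and amplify it by tensor powers. In \cite[Section 6.1]{CD} tensorization is paid for with extra dimensions. Here it is carried out in a fixed cube. This is possible because diffusion can exchange the contents of two sets almost without loss, by the classical principle of the counter-current heat exchanger.

\section{Power functions and electrical networks}\label{s:net}

A {\it device} consists of a constant elliptic matrix $A$ and finitely many disjoint closed $(n-1)$-dimensional cubes $e_i$, the {\it electrodes}, lying in the open faces of $Q$. For a vector $z=(z_i)$, let $u_z\in H^1(Q)$ equal $z_i$ on $e_i$ and satisfy $\int_Q\sk{A\nabla u_z}{\nabla v}=0$ for all $v\in H^1(Q)$ vanishing on the electrodes. The {\it admittance matrix} $Y$ is defined by
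$$
\sk{Yz}{w}=\int_Q\sk{A\nabla u_z}{\nabla v},\qquad v\in H^1(Q),\quad v=w_i\text{ on }e_i.
$$
We have $Y\one=Y^*\one=0$, and $\Re\sk{Yz}{z}>0$ unless $z$ is constant.

\begin{lem}\label{l:dev}
For any elliptic $A$ and $\xi\in\C^n$, the number $\sk{A\xi}{\cI_p\xi}$ is a limit of positive multiples of numbers $\sk{Yz}{J_pz}$, where $Y$ belongs to a device made of $A$ and all $z_i\ne0$.
\end{lem}

\begin{proof}
Divide the faces of $Q$ into cubes of side $h$ with centres $x_i$. Take as electrodes the concentric cubes of side $h/2$. Put $\ell(x)=\xi\cdot x$ and $\ell_i=\ell(x_i)$. Let $\chi_i$ equal $1$ on $e_i$, be supported within distance $h/8$ of it, and satisfy $|\nabla\chi_i|\le C/h$. Then $v_h=\ell-\sum_i\chi_i(\ell-\ell_i)$ equals $\ell_i$ on $e_i$, and $v_h\to\ell$ in $H^1(Q)$ as $h\to0$.

The solutions $u_h$ with data $(\ell_i)$ are bounded in $H^1(Q)$, by comparison with $v_h$ and Poincar\'e's inequality. Any weak limit $u$ solves $L_Au=0$. The traces converge in $L^2(\partial Q)$, and the indicator function of the union of the electrodes tends weakly to $2^{1-n}$. Hence $u=\ell$ on $\partial Q$, and so in $Q$. Consequently
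$$
\sk{Y(\ell_i)}{\cI_p(\ell_i)}=\int_Q\sk{A\nabla u_h}{\cI_p\nabla v_h}\longrightarrow\sk{A\xi}{\cI_p\xi}.
$$
Finally, for fixed $h$ and $z_i=1+\tau\ell_i$, formula \eqref{eq:J} gives
$\sk{Yz}{J_pz}=\frac p2\tau^2\sk{Y(\ell_i)}{\cI_p(\ell_i)}+O(\tau^3)$.
\end{proof}

\begin{prop}\label{p:ladder}
Let $n\ge3$ and $\hat p>\mu_*(\cK)$. There exist $\Theta>1$, finitely many devices made of matrices $A_j\in\cK$ with admittances $Y_j$, numbers $c_j>0$, and integers $l_{ij}$, one for each electrode, with the following property. The entire function
$$
\Phi(a)=\sum_jc_j\Big\langle Y_j\big(\Theta^{a\,l_{ij}}\big)_i,\ \big(\Theta^{(-m-\bar a)\,l_{ij}}\big)_i\Big\rangle
$$
is not identically zero and vanishes at a point $a_0$ with $\Re a_0=-m/p$.
\end{prop}

\begin{proof}
In this proof a half-plane is closed and has $0$ on its boundary. By \eqref{eq:mu} and \eqref{eq:phase}, no half-plane contains all the numbers $\sk{A\xi}{\cI_p\xi}$ with $A\in\cK$, $\xi\in\C^n$. By Lemma~\ref{l:dev} and compactness of the circle, there are finitely many devices and vectors $z^j$ with nonzero entries such that no half-plane contains all the numbers $w_j=\sk{Y_jz^j}{J_pz^j}$. This property is stable under small changes of the $z^j$.

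Let $\rho=\exp(-\eta^2+i\eta)$ with $\eta>0$. As $\eta\to0$, the distance from any fixed nonzero complex number to $\{\rho^l:l\in\Z\}$ tends to zero. So for a small $\eta$ we may assume that $z^j_i=\rho^{l_{ij}}$. The convex cone generated by the $w_j$ is $\C$. It contains $-\sum_jw_j$, and hence $\sum_jc_jw_j=0$ for some $c_j>0$.

Define $\Theta$ by $\Theta^m|\rho|^p=1$, and put $a_0=(-\eta^2+i\eta)/\log\Theta$. Then $\Theta^{a_0}=\rho$ and $\Re a_0=-m/p$. Thus $-m-\bar a_0=a_0+(p-2)\Re a_0$, that is,
$$
\Theta^{(-m-\bar a_0)l}=J_p(\rho^l),\qquad l\in\Z.
$$
Therefore $\Phi(a_0)=\sum_jc_jw_j=0$. Some $w_j$ is nonzero, and for this $j$ the integers $l_{ij}$ are not all equal. It follows that $\Re\Phi(-m/2)>0$.
\end{proof}

\section{Proof of the regularity results (Theorems \ref{t:ell} and \ref{t:two})}\label{s:ell}

\subsection{Proof of Theorem~\ref{t:ell} (i)}

If $\mu_*=0$, apply Theorem~\ref{t:known} with $p=2$. Otherwise choose $p\ge2$ with $\hat p<\mu_*$ and $r<np/(n-2)$. Let $\vartheta$ be optimal in \eqref{eq:mu}, and put $c=e^{i\vartheta}+\delta$, where $\delta>0$ and $(1+\delta)\hat p\le\mu_*$. If $\lambda$ is the ellipticity constant of $A$, then \eqref{eq:phase} gives $\Delta_p(cA)\ge\delta\lambda$. So Theorem~\ref{t:known} applies to $cA$, which has the same solutions as $A$.

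For small $\eta>0$ the matrix $(1-\eta c)A$ is uniformly elliptic, and $P_t^A=P_{\eta t}^{cA}P_t^{(1-\eta c)A}$. By Section~\ref{s:off}, the first factor satisfies $L^2$--$L^r$ off-diagonal estimates and the second $L^2$--$L^2$ estimates. Hence $(P_t^A)_{t>0}$ is bounded on $L^r$.
\qed

\subsection{Proof of Theorem~\ref{t:ell} (ii)}

Choose $p>2$ with $\hat p>\mu_*$ and $np/(n-2)<r$, and apply Proposition~\ref{p:ladder}. Then $-m/2<\Re a_0<-n/r$. By Lemma~\ref{l:sing} it suffices to find an invariant $A\in\cA(\cK)$ with an exponent close to $a_0$.

\medskip\noindent{\bf The network.}
In the shell $1<|x|<\Theta$, place the devices as disjoint closed cubes $D_j$, parallel to $Q$, of a small side $\delta$. Fix a point $x_*$ of the shell outside them. Join the centre of the $i$th electrode of $D_j$ to $\Theta^{l_{ij}}x_*$ by a smooth arc in $\R^n\setminus\{0\}$. The arc should leave the cube perpendicularly and otherwise avoid all the cubes $\Theta^lD_{j'}$. Since $n\ge3$, general position allows us to assume that the images of the arcs in $\M$ are simple and meet only at $x_*$. They form a tree.

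Thicken this tree, using short truncated pyramids over the electrodes and thin tubes elsewhere. We obtain a simply connected Lipschitz domain $\cN\subset\M$, the {\it node}, whose closure meets the cubes exactly in the electrodes. We do this so that the interior $\Sigma$ of $\overline\cN\cup\bigcup_jD_j$ is also a Lipschitz domain. Put $U=\M\setminus\overline\Sigma$.

The lifts $\cN_l\ni\Theta^lx_*$ of the node have disjoint compact closures, and the $i$th electrode of $D_j$ lies on $\partial\cN_{l_{ij}}$. Choose the function $d$ of Section~\ref{s:self} so that $d=\Theta^l$ on $\cN_l$. For $0<\e<1$ define the invariant coefficient
$$
A^\e=\begin{cases}
c_j\delta^{-m}A_j&\text{on }D_j,\\
\e^{-1}A_1&\text{on }\cN,\\
\e A_1&\text{on }U,
\end{cases}
$$
and let $\ga^\e_a$ be its form. The admittance of $D_j$ is $c_jY_j$.

\medskip\noindent{\bf The limit of high contrast.}
Fix an arbitrarily small closed disc $\mathcal D$ centred at $a_0$. We may assume that $\partial\mathcal D$ contains neither a zero of $\Phi$ nor an exponent of $A_1$ on $H^1_0(U)$, since both sets are discrete. Suppose that, for a sequence $\e\to0$, the disc contains no exponent of $A^\e$. For $a\in\mathcal D$ solve
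$$
\ga_a^\e(f,g)=\overline{g_\cN}\qquad\forall g\in H^1(\M),
$$
and put $G_\e(a)=f_\cN$. This function is holomorphic near $\mathcal D$. We claim that
\begin{equation}\label{eq:claim}
\Phi\,G_\e\longrightarrow1\quad\text{uniformly on }\partial\mathcal D.
\end{equation}
Since $\Phi(a_0)=0$, the claim contradicts the maximum principle, and the theorem follows.

To prove \eqref{eq:claim}, take any subsequence and points $a_\e\to a$ on $\partial\mathcal D$. Multiply the solutions by constants $s_\e>0$, so that
$$
\ga^\e_{a_\e}(f_\e,g)=s_\e\overline{g_\cN},\qquad \|f_\e\|_{L^2(\M)}+s_\e=1.
$$
Test with $g=f_\e$. The lower-order terms contain $\nabla d$, which vanishes on $\cN$, the only place where $A^\e$ is large. Absorbing them gives
$$
\e^{-1}\int_\cN|\nabla f_\e|^2+\sum_j\int_{D_j}|\nabla f_\e|^2\le C.
$$
Thus $f_\e$ is bounded in $H^1(\Sigma)$. In $U$ it satisfies the homogeneous equation for $A_1$. Subtract from $f_\e$ a bounded extension of $f_\e|_\Sigma$ and use the invertibility on $H^1_0(U)$, which is uniform on $\partial\mathcal D$. We get
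\begin{equation}\label{eq:ins}
\|f_\e\|_{H^1(\M)}\le C\|f_\e\|_{H^1(\Sigma)}\le C.
\end{equation}
Along a further subsequence, $s_\e\to s$ and $f_\e\to f$, weakly in $H^1$ and strongly in $L^2$. Then $\|f\|_{L^2}+s=1$, and $f$ equals a constant $c$ on $\cN$.

Now test with $g$ constant on $\cN$. The node contributes nothing and $U$ contributes $O(\e)$. In the limit, the choices with $g=0$ on $\cN$ show that $d^af$ solves the problem of each device with electrode values $c\,\Theta^{al_{ij}}$. The choice $g=1$ then gives
$$
c\,\Phi(a)=s.
$$
If $c=0$, then $s=0$ and $f=0$ on $\Sigma$. So $f\in H^1_0(U)$ solves the homogeneous equation, and $f=0$. This contradicts the normalization. Hence $c\ne0$ and $s\neq0$, and $G_\e(a_\e)=(f_\e)_\cN/s_\e\to1/\Phi(a)$. This proves \eqref{eq:claim}.
\qed

\subsection{Proof of Theorem~\ref{t:two}}

We use $H$-convergence of uniformly elliptic coefficients \cite{T}, viewing a complex equation as a real system. It is local and is implied by uniform convergence. If $A^k$ $H$-converges to $A$, then weak $H^1_{\rm loc}$ limits of solutions for $A^k$, with right-hand sides convergent in $L^2_{\rm loc}$, are solutions for $A$.

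\begin{lem}\label{l:H}
Let $A^k$ and $A$ be invariant under $x\mapsto\Theta x$, and let $A^k$ $H$-converge to $A$ away from the origin. If $a_0$ is an exponent of $A$, then each neighbourhood of $a_0$ contains an exponent of $A^k$ for all large $k$.
\end{lem}

\begin{proof}
Take a small closed disc centred at $a_0$ with no exponent of $A$ on its boundary. Suppose that, along a subsequence, it contains no exponent of $A^k$. For $h\in L^2(\M)$ let $f_k(a)$ solve $\ga^k_a(f,\cdot)=\sk{h}{\cdot}$.

These solutions are bounded in $H^1(\M)$, uniformly on the boundary circle. Otherwise normalization, G\aa rding's inequality and Rellich's theorem would give a nonzero solution of $\ga_a(f,\cdot)=0$ with $a$ on the circle. By the maximum principle $f_k(a_0)$ is bounded, and a weak limit solves $\ga_{a_0}(f,\cdot)=\sk{h}{\cdot}$. So the operator at $a_0$ has dense range. Being Fredholm of index zero, it is invertible, a contradiction.
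\end{proof}

Apply the preceding construction to $\cK=\{e^{i\beta}I,e^{-i\beta}I\}$, for which $r_*=n/((n-2)\sin^2(\beta/2))$. It gives an invariant scalar coefficient $\sigma_0$ with an exponent in the strip $-m/2<\Re a<-n/r$. It takes finitely many values $te^{\pm i\beta}$, $t>0$, on Lipschitz pieces.

Consider the Hashin--Shtrikman assemblage of coated spheres, with core conductivity $\sigma_1$, coating conductivity $\sigma_2$ and coating volume fraction $\delta$. Its $H$-limit is the scalar
$$
\sigma^*=\sigma_2\,\frac{n\sigma_1-(n-1)\delta(\sigma_1-\sigma_2)}{n\sigma_2+\delta(\sigma_1-\sigma_2)},
$$
see \cite[Chapter 7]{Mi}. The formula comes from an explicit solution and is valid for complex conductivities. As $R\to\infty$, we have
\begin{align*}
R^{-1/2}\sigma^*&\to te^{-i\beta}&&\text{if }\ \sigma_1=Re^{i\beta},\ \sigma_2=e^{-i\beta},\ \delta=\frac n{t\sqrt R},\\
R^{-1/2}\sigma^*&\to te^{i\beta}&&\text{if }\ \sigma_1=e^{-i\beta},\ \sigma_2=Re^{i\beta},\ \delta=\frac{nt}{(n-1)\sqrt R}.
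\end{align*}
Replace each value of $\sigma_0$ by the corresponding $R^{-1/2}\sigma^*$. By Lemma~\ref{l:H}, an exponent remains in the strip for all large $R$. Fix such an $R$ and drop the factor $R^{-1/2}$. Replace each piece in one fundamental shell by a sufficiently fine assemblage, and extend by dilation. By Lemma~\ref{l:H} again, an exponent remains in the strip. Lemma~\ref{l:sing} finishes the proof.
\qed

\section{Proof of the contractivity result (Theorem~\ref{t:par})}\label{s:par}

The theorem rests on the following statement about constant matrices.

\begin{prop}\label{p:blow}
Let $n\ge2$ and $p>2$, and let $A$ be a constant elliptic matrix with $\Delta_p(A)<0$. There are $\Theta>1$ and a weight with $b(\Theta^{-2}t,\Theta^{-1}x)=b(t,x)$ for which the operators $\Gamma_{bA}(t,s)$ are not uniformly bounded on $L^p$.
\end{prop}

We fix such $A$ and $p$ until Section~\ref{s:end}.

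\subsection{Operations that weights can imitate}

Call a product $\Gamma=P^{b_kA}_{t_k}\cdots P^{b_1A}_{t_1}$, with weights $b_j(x)$, {\it admissible}. Define its {\it cost} as $\sum_jt_j\sup_{\R^n\setminus Q}b_j$. Let $\cS$ be the set of operators $T$ on $L^2(Q)$ such that $T\oplus I$, acting on $L^2(Q)\oplus L^2(\R^n\setminus Q)$, is a limit of admissible products with costs tending to zero. Here convergence means strong convergence of the operators and of their adjoints. All these operators are contractions on $L^2$. Hence $\cS$ is closed under products and under such limits.

\begin{lem}\label{l:tools}
The set $\cS$ contains the following operators, each acting as the identity outside the sets named:
\begin{itemize}
\item[(1)] the Neumann semigroup $\exp(-tL_D)$ of $A$ on any Lipschitz domain $D\subset Q$;
\item[(2)] the replacement of $f$ by $f_E$ on $E$, for any $E\subset Q$ of positive measure;
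\item[(3)] the replacement of $f$ by $f_F$ on $E$ and by $f_E$ on $F$, for disjoint $E,F\subset Q$ with $|E|=|F|>0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Take $b=1$ on $D$ and $b=\e$ elsewhere. For $f\in L^2$ put $u_\e=(1+L_{bA})^{-1}f$ and $u=(1+L_D\oplus0)^{-1}f$. If $w\in H^1(\R^n)$ equals $u$ on $D$, then testing the equation for $u_\e-w$ with itself gives
$$
\|u_\e-w\|_2\le C\|u-w\|_2+C\sqrt\e\,\|\nabla w\|_2.
$$
We can make $\|u-w\|_2$ arbitrarily small, so $u_\e\to u$. The same holds for $A^*$. The Trotter--Kato theorem gives convergence of the semigroups, and the cost is $\e t$.

(2) For a Lipschitz domain, let $t\to\infty$ in (1) and use Poincar\'e's inequality. Since $n\ge2$, any measurable set is a limit in measure of connected Lipschitz domains: approximate it by separated cubes and join them by thin tubes.

(3) Average over $E$ and over $F$. Divide them into parts $E_1,\dots,E_N$ and $F_1,\dots,F_N$ of equal measure. Average over $E_i\cup F_j$ for all pairs $(i,j)$, in lexicographic order. Then average over $E$ and over $F$ again. The result acts on the pair $(f_E,f_F)$ by a doubly stochastic matrix. It suffices to show that its diagonal entry $\pi_N$ tends to zero.

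Follow a particle which, at each averaging, chooses one of the two sets by a fair coin. From the meeting $(i,j)$ it passes to $(i,j+1)$ if it chooses $E_i$, and to $(i+1,j)$ otherwise. A particle starting in $E_i$ ends in $E$ exactly when it makes $N$ steps of the first kind before $N-i+1$ steps of the second. This requires at least $N$ heads in $2N-i$ tosses, which by Chebyshev's inequality has probability at most $2N/i^2$. Hence
$$
\pi_N\le\frac1N\sum_{i=1}^N\min\{1,2N/i^2\}\longrightarrow0.\qedhere
$$
\end{proof}

\subsection{Amplification}

\begin{lem}\label{l:amp}
For every $C_0$ there are $\Theta\ge C_0$, a cube $E_0\subset Q$ centred at the origin, and $T\in\cS$ with the following properties. The range of $T$ is spanned by $\one_Q$ and $\one_{F_0}$, where $F_0=\Theta^{-1}E_0$, and
$$
T\one_Q=\one_Q,\qquad T\one_{E_0}=\nu\one_{F_0}+\nu'\one_Q,\qquad C_0\Theta^{n/p}\le|\nu|\le3\Theta^{n/2}.
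$$
\end{lem}

\begin{proof}
Let $\mathbb E$ be the conditional expectation onto a grid of $N$ congruent cubes in $Q$. View $M=\mathbb E\exp(-tL_Q)\mathbb E$ as an $N\times N$ matrix. It preserves constants and means.

We claim that $\|M\|_{L^p\to L^p}>1$ for some grid and some $t$. Otherwise, applying $M$ to $1+\tau v$ and using \eqref{eq:F}, we see that no such $M$ increases the quadratic form $\Re\sk{v}{\cI_pv}$. Refining the grid, the same holds for $\exp(-tL_Q)$ on $L^2(Q)$. Differentiation at $t=0$ gives $\Re\int_Q\sk{A\nabla v}{\cI_p\nabla v}\ge0$ on the domain of $L_Q$, and by density on $H^1(Q)$. Taking $v=\xi\cdot x$ contradicts $\Delta_p(A)<0$.

Fix such an $M$, and consider the grid of $N^k$ cubes in $Q$. By Lemma~\ref{l:tools}, the set $\cS$ contains the expectation onto this grid, followed by any permutation of its cells. By scaling, $M$ can be applied to a block of $N$ cells forming a cube. After conjugation by permutations, it can be applied to any $N$ cells. Label the cells by $\{1,\dots,N\}^k$, and apply $M$ along each line in each coordinate direction. This shows that $M^{\otimes k}$, preceded by the expectation, belongs to $\cS$.

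Choose step functions with $\|f\|_p=\|g\|_q=1$ and $\gamma=|\sk{Mf}{g}|>1$. Each of $f^{\otimes k}$ and $g^{\otimes k}$ has norm one and takes at most $(k+1)^N$ values. Expanding in level sets, we find unions of cells $E,F$ with
$$
|\sk{M^{\otimes k}\one_E}{\one_F}|\ge\gamma_k|E|^{1/p}|F|^{1/q},\qquad\gamma_k=\gamma^k(k+1)^{-2N}\to\infty.
$$
Put $\Theta^n=|E|/|F|$, and let $\kappa$ and $\kappa'$ be the means of $M^{\otimes k}\one_E$ over $F$ and $Q\setminus F$. Using contractivity on $L^2$ for the upper bound, we get
$$
\gamma_k\Theta^{n/p}\le|\kappa|\le\Theta^{n/2}.
$$
Since $p>2$, it follows that $\Theta\to\infty$. For large $k$ we have $|F|\le1/2$, so $|\kappa'|\le2$. Also $E\ne Q$, since $\kappa\ne1$.

Let $E_0$ be the centred cube with $|E_0|=|E|$. Then $|F_0|=|F|$. Define $T$ by three successive operations:
\begin{itemize}
\item average over $E_0$ and over $Q\setminus E_0$, and exchange $E_0\setminus E$ with $E\setminus E_0$;
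\item apply $M^{\otimes k}$;
\item average over $F$ and over $Q\setminus F$, and exchange $F\setminus F_0$ with $F_0\setminus F$.
\end{itemize}
Exchanges of null sets are omitted. For large $k$ the lemma holds with $\nu=\kappa-\kappa'$ and $\nu'=\kappa'$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:blow}}

Constants $C$ below depend only on $A$ and $n$. Put $\psi(x)=\operatorname{dist}(x,Q)$, and let $X$ be the space with norm $\|e^{-\psi}f\|_2$. The gradient of $\psi$ vanishes in $Q$. So the weighted energy inequality shows that any admissible $\Gamma$ of cost at most $1$ satisfies
\begin{equation}\label{eq:gaff}
\|e^{-j\psi}\Gamma f\|_2\le C\|e^{-j\psi}f\|_2,\qquad j=1,2,
\end{equation}
however large the weights are inside $Q$.

Take $T$ and $\Theta$ from Lemma~\ref{l:amp}, with $C_0$ large. Put $Q'=\frac12Q$ and $Zf(x)=f(x/\Theta)$. A change of variables gives
\begin{equation}\label{eq:Z}
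\|Z\|_{X\to X}\le\Theta^{n/2},\qquad\|Z\one_{\R^n\setminus Q'}\|_{X\to X}\le C\Theta^{n/2}e^{-\Theta/4}.
\end{equation}

\medskip\noindent{\bf The ideal step.}
Let $\cM_0=Z\one_{Q'}T\one_Q$. Its range is spanned by $\one_{\Theta Q'}$ and $\one_{E_0}$, and
$$
\cM_0\one_{\Theta Q'}=\one_{\Theta Q'},\qquad\cM_0\one_{E_0}=\nu\one_{E_0}+\nu'\one_{\Theta Q'}.
$$
Thus $\nu$ is an eigenvalue, and $\cM_0(\cM_0-1)(\cM_0-\nu)=0$. This identity and the bound $\|\cM_0\|\le\Theta^{n/2}$ give
\begin{equation}\label{eq:res}
\|(\lambda-\cM_0)^{-1}\|_{X\to X}\le C\Theta^n\qquad\text{for }|\lambda-\nu|=1.
\end{equation}

\medskip\noindent{\bf The actual step.}
Let $\Gamma_j\to T\oplus I$ be admissible, with costs at most $1/2$. We claim that $\Gamma=P^A_\tau\Gamma_j$, for suitable $\tau\le1/2$ and $j$, makes $\|\one_{Q'}(\Gamma-T\one_Q)\|_{X\to X}$ as small as we like.

For $f$ supported in $\{\psi>R\}$, the case $j=2$ of \eqref{eq:gaff} gives $\|\one_{Q'}\Gamma f\|_2\le Ce^{-R}\|f\|_X$. So it suffices to prove the claim for the operator norm on $L^2$. As $\tau\to0$,
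$$
\|\one_{Q'}(P_\tau^A-I)(T\oplus I)\|_{L^2\to L^2}\to0.
$$
On $L^2(Q)$ this holds because $T$ has finite rank, and on $L^2(\R^n\setminus Q)$ by the off-diagonal estimates. For fixed $\tau$ the operator $\one_{Q'}P^A_\tau$ is compact, and the adjoints of $\Gamma_j$ converge strongly. Hence $\one_{Q'}P_\tau^A\Gamma_j\to\one_{Q'}P^A_\tau(T\oplus I)$ in norm. The claim follows.

By the claim, \eqref{eq:gaff} and \eqref{eq:Z}, we can choose $\Gamma$ so that $\cM=Z\Gamma$ satisfies
$$
\|\cM-\cM_0\|_{X\to X}\le C\Theta^{n/2}e^{-\Theta/4}.
$$
For large $C_0$, comparison with \eqref{eq:res} shows that the Riesz projection $\Pi$ of $\cM$ for the disc $|\lambda-\nu|<1$ is defined and nonzero. Choose $f\in C_c^\infty(\R^n)$ with $\Pi f\ne0$. Since $|\nu|-1\ge2\Theta^{n/p}$, there is a $c>0$ with
\begin{equation}\label{eq:grow}
\|\cM^lf\|_X\ge c\,(2\Theta^{n/p})^l,\qquad l\ge1.
\end{equation}

\medskip\noindent{\bf Iteration.}
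The operator $\Gamma$ is the propagator over an interval $[0,\tau_0]$ for a weight $b_0(t,x)$. For $l\in\Z$ put $t_l=-\tau_0\Theta^{-2l}/(1-\Theta^{-2})$, and define
$$
b(t,x)=b_0\big(\Theta^{2l}(t-t_l),\Theta^lx\big)\qquad\text{for }t_l\le t<t_{l+1}.
$$
Set $b=1$ for $t\ge0$. This is a weight with the required invariance. By scaling, $\Gamma_{bA}(t_{l+1},t_l)=Z^{-l}\Gamma Z^l$, and so $\Gamma_{bA}(t_l,t_0)=Z^{-l}\cM^l$. Since $L^p$ embeds continuously in $X$, \eqref{eq:grow} yields
$$
\|\Gamma_{bA}(t_l,t_0)f\|_p=\Theta^{-ln/p}\|\cM^lf\|_p\ge c'2^l.
$$
Thus the solution with initial value $f$ is unbounded in $L^p$ as $t\uparrow0$.
\qed

\subsection{Proof of Theorem~\ref{t:par}}\label{s:end}

Suppose that coefficients $B_j(t,x)$ converge to $B(t,x)$ locally in measure, with uniform ellipticity constants. The energy inequality for the difference of two solutions gives $\Gamma_{B_j}(t,s)f\to\Gamma_B(t,s)f$ in $L^2$. By Fatou's lemma, $L^p$ bounds pass to the limit.

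\medskip
(a) $\Rightarrow$ (b): This is Theorem~\ref{t:known} (a), since $\Delta_p(bA)\ge0$.

\medskip
(b) $\Rightarrow$ (c): Replace $b$ by its averages over short time intervals. The propagators become products of contractions, and we pass to the limit.

\medskip
(c) $\Rightarrow$ (d): Trivial.

\medskip
(d) $\Rightarrow$ (a): The case $p=2$ is trivial. The adjoint of $\Gamma_B(t,s)$ is a propagator for $B(-t,x)^*$, so by duality we may assume $p>2$. Suppose that $\Delta_p(A)<0$. Then there is a Lebesgue point of $A$, which we take to be the origin, with $\Delta_p(A(0))<0$. Let $b$ and $\Theta$ be given by Proposition~\ref{p:blow} for $A(0)$. By (d), the propagators of $bA$ are uniformly bounded on $L^p$. By parabolic scaling and the invariance of $b$, the same bound holds for each coefficient $b(t,x)A(\Theta^{-j}x)$. These converge locally in measure to $b(t,x)A(0)$. The bound passes to the limit, which contradicts Proposition~\ref{p:blow}.
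\qed

\begin{thebibliography}{99}
\bibitem{Ag} A. Agazzi, K. Astala, R. Ba\~nuelos et al., {\it Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.
\bibitem{A96} P. Auscher, {\it Regularity theorems and heat kernel for elliptic operators}, J. London Math. Soc. 54 (1996).
\bibitem{A07} P. Auscher, {\it On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007), no. 871.
\bibitem{ACT} P. Auscher, T. Coulhon, Ph. Tchamitchian, {\it Absence de principe du maximum pour certaines \'equations paraboliques complexes}, Colloq. Math. 71 (1996).
\bibitem{AMT} P. Auscher, A. McIntosh, Ph. Tchamitchian, {\it Heat kernels of second order complex elliptic operators and applications}, J. Funct. Anal. 152 (1998).
\bibitem{BE} T. B\"ohnlein, M. Egert, {\it Explicit improvements for $L^p$-estimates related to elliptic systems}, Bull. London Math. Soc. 56 (2024).
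\bibitem{CS} M. Camar-Eddine, P. Seppecher, {\it Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. 12 (2002).
\bibitem{CD} A. Carbonaro, O. Dragi\v cevi\'c, {\it Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020).
\bibitem{CM} A. Cialdea, V. Maz'ya, {\it Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005).
\bibitem{DP} M. Dindo\v s, J. Pipher, {\it Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, Adv. Math. 341 (2019); arXiv:1612.01568.
\bibitem{E} M. Egert, {\it On $p$-elliptic divergence form operators and holomorphic semigroups}, J. Evol. Equ. 20 (2020).
\bibitem{tE} A. F. M. ter Elst, R. Haller-Dintelmann, J. Rehberg, P. Tolksdorf, {\it On the $L^p$-theory for second-order elliptic operators in divergence form with complex coefficients}, J. Evol. Equ. 21 (2021).
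\bibitem{F} J. Frehse, {\it An irregular complex valued solution to a scalar uniformly elliptic equation}, Calc. Var. Partial Differential Equations 33 (2008).
\bibitem{HMM} S. Hofmann, S. Mayboroda, A. McIntosh, {\it Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
\bibitem{MNP} V. G. Maz'ya, S. A. Nazarov, B. A. Plamenevskii, {\it Absence of De Giorgi-type theorems for strongly elliptic equations with complex coefficients}, Zap. Nauchn. Sem. LOMI 115 (1982).
\bibitem{Mi} G. W. Milton, {\it The Theory of Composites}, Cambridge University Press, 2002.
\bibitem{MS} G. W. Milton, P. Seppecher, {\it Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency}, Proc. R. Soc. A 464 (2008).
\bibitem{Mo} C. Mooney, {\it Singularities of complex-valued solutions to linear parabolic equations}, J. Differential Equations (2021).
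\bibitem{T} L. Tartar, {\it The General Theory of Homogenization}, Springer, 2009.
\end{thebibliography}

\end{document}
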